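\documentclass[conference]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gc}{\mathcal{G}}

\begin{document}

\sloppy

\title{A Polynomial Gap Between Dynamic Pebbling and Cumulative Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider data-dependent memory-hard functions, which label a graph whose edges are selected by the labels themselves. Such functions are often analyzed in the dynamic pebbling game, where an attacker can only keep or discard whole labels. We show that lower bounds in this game do not carry over to the parallel random oracle model, even up to a subpolynomial factor. For every $\varepsilon<1/16$ we construct $n$-node graphs of bounded indegree, with a Hamiltonian path, whose dynamic pebbling cost is $\Omega(n^2)$, the largest possible, but whose function can be evaluated with cumulative memory $O(n^{2-\varepsilon})$ words. Trade-offs between sustained and cumulative memory fail to carry over as well. The attack treats the possible memory accesses as the users of a coded caching system, and serves them with a linear code obtained by the polynomial method.
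\end{abstract}

\section{Introduction}
\label{sec:intro}

Password guessing on dedicated hardware is far cheaper than on ordinary processors. A standard defense is to hash passwords with a \emph{memory-hard function}, such as scrypt \cite{percival} or Argon2 \cite{argon2}. Such a function labels the $n$ nodes of a directed acyclic graph (DAG), each label being the hash of the labels of the parents. Its strength is measured by the \emph{cumulative memory}, i.e., the memory in use summed over all rounds, of an attacker in the parallel random oracle model (PROM) \cite{AS15}.

When the graph is fixed in advance, this measure is well understood. It is shown in \cite{AS15} that the cumulative memory is determined, up to a constant factor, by a pebbling game in which a pebble stands for a stored label. However, a fixed graph of bounded indegree can always be pebbled at cost $O(n^2\log\log n/\log n)$ \cite{AB16}, while the honest evaluation may cost $\Theta(n^2)$.\footnote{Notation: logarithms are in base $2$, $h$ is the binary entropy function, $|u|$ is the Hamming weight of $u$, and $V(a,r)=\sum_{j\le r}\binom{a}{j}$. A word is a string of $w$ bits, where $w$ is the output length of the hash function. Hidden constants do not depend on $n$ or $w$.}

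Stronger guarantees are possible when some edges depend on the labels. For instance, scrypt has cumulative memory $\Omega(n^2)$ words \cite{scrypt}. The natural model for this case is the \emph{dynamic pebbling game}, where an edge is revealed once the node that selects it has been pebbled. In this game, Blocki and Holman \cite{BH22} found graphs on which every strategy either holds $\Omega(n)$ pebbles for $\Omega(n)$ rounds or pays much more than $n^2$. No counterpart of the reduction of \cite{AS15} is known here, and the PROM bounds of \cite{scrypt,BH25} required separate arguments. The lack of a \emph{dynamic pebbling reduction} is discussed at length in \cite{BH25}.

The obstacle is that an attacker may store XORs of labels \cite{entangled}, which already helps on small examples \cite{scrypt}. De Rezende, Engstr\"om and Reyzin \cite{dRER} exhibited functions whose dynamic pebbling cost exceeds their cumulative memory by a factor $\Omega(\log n/\log\log n)$. This excludes a tight reduction, but not one with polylogarithmic loss. Closest to the present work, Marszalik \cite{marszalik} obtained a polynomial separation between ordinary pebbling and pebbling with XORs, using matchings in a graph on $[64]^\nu$, in a game where a fixed DAG receives random challenges. That paper also turns the DAG into a data-dependent function, but it does not claim its bounds for pebbling the full dependency graph with the edges revealed online.

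A related use of XORs appears in \emph{coded caching} \cite{MAN}, where one broadcast serves many users because each of them can cancel the terms meant for the others. Schemes with few packets per file are obtained in \cite{STD} from the induced matchings of Alon, Moitra and Sudakov \cite{AMS}.

\section{Overview of the Main Results}
\label{sec:overview}

The question left by these works is whether a dynamic pebbling reduction exists with a small loss, at least for graphs that are as hard to pebble as possible. We answer it in the negative. Our contributions are the following: 1) a linear code that recovers any column of a square array with $m$ entries from $O(m^{15/16})$ stored words and $m^{15/16}$ recomputed entries, where the matchings of \cite{AMS} give about $m^{0.971}$ for both; 2) a gap of $n^{1/16}$, up to logarithmic factors, between the full dynamic pebbling game and the PROM, already for the butterfly graph of indegree two; 3) a gap of $n^{\varepsilon}$, for any $\varepsilon<1/16$, on graphs that have a Hamiltonian path and pebbling cost $\Theta(n^2)$; 4) graphs that satisfy a trade-off of the type in \cite{BH22} against all pebbling strategies, and violate both of its alternatives in the PROM.

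Several ingredients are borrowed. A polynomial saving from XORs of labels first appears in \cite{marszalik}. Our code groups entries by exchanging coordinates, as in \cite{AMS}. Inside a group, we replace the matchings by a low-rank matrix, as in index coding \cite{BBJK}, and bound the rank by the argument of Croot, Lev and Pach \cite{CLP} (see \cite{HKP} for its use with Hamming distances). The pebbling bounds follow the pattern of \cite{BH22,BH25}, use the depth-robustness argument of \cite{ABP17}, and rely on two graph families from \cite{Sch83,BC21}.

Section~\ref{sec:model} defines the model and Section~\ref{sec:main} states the results. Section~\ref{sec:example} works out a small case, and Section~\ref{sec:disc} discusses the scope of the separation. The theorems are proved in the appendices.

\section{Computation Model and Problem Definition}
\label{sec:model}

\begin{defn}
{\bf (Dynamic Graph)} A dynamic graph $\Gc$ is a DAG on the nodes $1,\ldots,n$, numbered in topological order, together with a set of \emph{challenge nodes} and a set of $m$ \emph{terminals}. Here $m$ is a power of two, and the terminals precede the challenge nodes. Each challenge node $c$ has $c-1$ as a parent. It also has one \emph{dynamic parent}, drawn uniformly from the terminals and independently of the other draws. The indegree includes this parent. We call $\Gc$ \emph{sequential} if $(i-1,i)$ is an edge for all $i>1$.
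\hfill $\lozenge$
\end{defn}

\begin{defn}
{\bf (Labeling Function)} Let $w\ge\log n$, let $H:\{0,1\}^*\to\{0,1\}^w$, and let $X\in\{0,1\}^w$ be the input. A source $i$ has label $L(i)=H(i,X)$. Any other node $i$ has label $L(i)=H(i,L(j_1),\ldots,L(j_\delta))$, where $j_1,\ldots,j_\delta$ are its parents. The dynamic parent of $c$ is the terminal indexed by the first $\log m$ bits of $L(c-1)$. The function of $\Gc$ maps $X$ to $L(n)$.
\hfill $\lozenge$
\end{defn}

For a random $H$, the dynamic parents have exactly the distribution of Definition~1.

\begin{defn}
{\bf (PROM Algorithm)} In each round, the algorithm computes from its state a string to keep and a batch of queries to $H$. The next state consists of the kept string, the queries and the answers. The \emph{peak memory} is the largest length of a state, and the \emph{cumulative memory} is the sum of the lengths of all states. We measure both in words.
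\hfill $\lozenge$
\end{defn}

\begin{defn}
{\bf (Dynamic Pebbling)} A strategy produces sets of nodes $P_0=\emptyset,P_1,P_2,\ldots$, and stops when node $n$ is pebbled. A node may belong to $P_t\setminus P_{t-1}$ only if all its parents belong to $P_{t-1}$. The dynamic parent of $c$ is revealed at the end of the first round $t$ with $c-1\in P_t$. Each move may depend on the parents revealed so far. The \emph{cost} is $\sum_t|P_t|$, and $\Pi(\Gc)$ denotes the least expected cost of a strategy.
\hfill $\lozenge$
\end{defn}

Pebbling the nodes in order, without removals, shows that $\Pi(\Gc)\le n^2$. A \emph{reduction with loss $\ell(n)$} is the statement that, for every $n$-node dynamic graph of bounded indegree, every PROM algorithm for its function has expected cumulative memory $\Omega(\Pi(\Gc)/\ell(n))$. A reduction for a wider class of dynamic graphs would imply this one.

Our attacks reduce to the following storage problem.

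\begin{defn}
{\bf (Row-Recovery Code)} Let $(Y_{f,v})$ be an $N\times N$ array of words, with rows $f$ and columns $v$. An $(S,s)$ row-recovery code consists of a map from arrays to $S$ stored words and, for each column $v$, a fixed set of at most $s$ rows, such that column $v$ is determined by the stored words and these rows. It is \emph{linear} if every stored word is an XOR of entries.
\hfill $\lozenge$
\end{defn}

In the language of coded caching, the columns are the users, the rows given to a column are its cache, and the stored words are the broadcast. In our application only one column is requested at a time, and its rows are recomputed after the request.

\section{Main Results}
\label{sec:main}

\subsection{Coded storage of labels}

We begin with the achievability result behind both attacks.

\begin{theorem}
\label{th:code}
Let $0\le r<a$ be integers and $N=2^a$. There is a linear $(S,s)$ row-recovery code with
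\begin{equation}
S\le 2V(2a,a-r-1),\qquad s=V(a,r).
\end{equation}
\hfill $\square$
\end{theorem}

Balancing the two parameters gives the following.

\begin{corollary}
\label{cor:code}
Let $a$ be a multiple of $8$ and $b=2^{a/8}$, so that the array has $N=b^8$ rows and $m=b^{16}$ entries. There is a linear row-recovery code with $S\le 2m/b$ and $s\le b^7$. In particular, the rows used for one column contain at most $m/b$ entries.
\hfill $\square$
\end{corollary}
\begin{IEEEproof}
Take $r=\lfloor 5a/17\rfloor$, so that $a-r-1<12a/17$. Recall that $V(k,\lambda k)\le 2^{h(\lambda)k}$ for $\lambda\le1/2$. Since $h(5/17)<0.874<7/8$, we have $s\le 2^{7a/8}=b^7$. Since $h(6/17)<0.937<15/16$, we have $S\le 2\cdot 2^{15a/8}=2m/b$.
\end{IEEEproof}

The next theorem is a converse that applies to all codes, linear or not.

\begin{theorem}
\label{th:converse}
Every $(S,s)$ row-recovery code with $1\le s\le N/2$ satisfies $S\ge N^2/(8s)$. Hence, with $m=N^2$, we have $\max\{S,sN\}\ge m^{3/4}/3$.
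\hfill $\square$
\end{theorem}

\subsection{Graphs of indegree two}

The first separation uses the ordinary butterfly graph, followed by a line of challenge nodes. Its proof needs no external result.

\begin{theorem}
\label{th:butterfly}
There is an infinite family of dynamic graphs of indegree two with the following properties.
\begin{itemize}
\item[a)] Every pebbling strategy has cost $\Omega(n^2/\log n)$ with probability $1-e^{-\Omega(n)}$.
\item[b)] A PROM algorithm computes the function, for every $H$ and $X$, with cumulative memory $O(n^{31/16}\log^{1/16}n)$.
\end{itemize}
\hfill $\square$
\end{theorem}

Dividing the two bounds, we obtain:

\begin{corollary}
\label{cor:loss}
Any reduction has loss $\ell(n)=\Omega(n^{1/16}/\log^{17/16}n)$ for infinitely many $n$, even if it is restricted to indegree two.
\hfill $\square$
\end{corollary}

\subsection{Graphs of maximum pebbling cost}

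The graphs of Theorem~\ref{th:butterfly} are shallow, and their pebbling cost is not optimal. One might hope that a reduction survives for sequential graphs with the strongest pebbling guarantees. The next theorem rules this out.

\begin{theorem}
\label{th:main}
Fix $\alpha,\gamma\ge0$ with $\alpha+\gamma<1/16$. There is an infinite family of sequential dynamic graphs of bounded indegree with the following properties.
\begin{itemize}
\item[a)] With probability $1-e^{-\Omega(n^{15/16})}$, any given pebbling strategy either holds $\Omega(n)$ pebbles during $\Omega(n)$ rounds, or has cost $\Omega(n^{2+\gamma})$.
\item[b)] A PROM algorithm computes the function, for every $H$ and $X$, with peak memory $O(n^{15/16})$ and cumulative memory $O(n^{2-\alpha})$.
\end{itemize}
\hfill $\square$
\end{theorem}

For $\alpha,\gamma>0$, the algorithm in b) escapes both alternatives in a) by polynomial factors. For the cumulative measure alone, we have:

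\begin{corollary}
\label{cor:main}
For every $\varepsilon\in(0,1/16)$ there are sequential dynamic graphs of bounded indegree with $\Pi(\Gc)=\Theta(n^2)$, whose function can be computed with cumulative memory $O(n^{2-\varepsilon})$.
\hfill $\square$
\end{corollary}
\begin{IEEEproof}
Apply Theorem~\ref{th:main} with $\alpha=\varepsilon$ and $\gamma=0$. Both alternatives in a) give cost $\Omega(n^2)$.
\end{IEEEproof}

\section{An Example}
\label{sec:example}

We illustrate Theorem~\ref{th:code} with $a=2$ and $r=0$. The array has $16$ entries, and its rows and columns are indexed by $00,01,10,11$. Think of each row as the output of a separate subgraph, which must be recomputed in full to obtain any one of its entries. A challenge asks for a whole column $v$, and we wish to recompute only row $v$.

With additions over $\FF_2$, the code stores the six words
\begin{align}
&Y_{00,01}+Y_{01,00},\qquad Y_{00,10}+Y_{10,00},\notag\\
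&Y_{11,01}+Y_{01,11},\qquad Y_{11,10}+Y_{10,11},\notag\\
&Y_{00,11}+Y_{01,10}+Y_{10,01}+Y_{11,00},\notag\\
&Y_{01,10}+Y_{10,01}.
\end{align}
Suppose that column $00$ is requested. Recomputing row $00$ gives $Y_{00,00}$, $Y_{00,01}$, $Y_{00,10}$ and $Y_{00,11}$. The first two stored words then yield $Y_{01,00}$ and $Y_{10,00}$. The sum of the last two is $Y_{00,11}+Y_{11,00}$, which yields $Y_{11,00}$. The other columns are handled in the same way.

An attacker who stores plain entries, and recomputes one row per request, can miss at most one entry in each column. Such an attacker needs $12$ words.

We now show the idea of the converse. Order the indices lexicographically, and set to zero all entries except the six with $f>v$. Row $00$ is then known, so the stored words determine column $00$. This makes row $01$ known, which determines column $01$, and then row $10$ and column $10$ follow. The stored words therefore determine six arbitrary entries, and no code with these row sets uses fewer than six words.

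\section{Discussions}
\label{sec:disc}

The separation rests on two savings that must hold together. A pebbling strategy has to keep a constant fraction of the array, or recompute a constant fraction of it after a typical challenge. The coded attacker keeps an $O(1/b)$ fraction \emph{and} recomputes a $1/b$ fraction. The stored words do not depend on the challenge, and the choice of rows adapts them to it. This also explains why there is no conflict with \cite{AS15}: if the challenge were known in advance, a pebbling strategy would simply keep the right column.

The gain over induced matchings has a simple source. Inside one group of entries, a decoder must remove the interference from all entries within some Hamming distance $p$. The matchings of \cite{AMS} do so with the cosets of an error-correcting code. At the Gilbert--Varshamov bound, this costs the volume of a ball of radius $p$. The polynomial in Appendix~\ref{app:code} costs at most twice the volume of a ball of radius $p/2$. For an array with $m$ entries, this raises the exponent of the saving from about $0.029$ to $1/16$.

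Two limitations should be noted. First, the results are asymptotic and concern graphs built for the purpose. They give no attack on scrypt or Argon2, and they do not contradict the PROM bounds proved directly in \cite{scrypt,BH25}. They show that such direct proofs cannot be replaced by a general reduction with small loss. Second, we have not determined the largest possible gap. By Corollary~\ref{cor:code} and Theorem~\ref{th:converse}, the best exponent available from row-recovery codes on square arrays lies between $1/16$ and $1/4$.

\appendices

\section{Proofs of Theorems \ref{th:code} and \ref{th:converse}}
\label{app:code}

\subsection{Proof of Theorem \ref{th:code}}

Index rows and columns by $\{0,1\}^a$. Column $v$ is given the $V(a,r)$ rows at Hamming distance at most $r$ from $v$. It remains to recover the entries $Y_{f,v}$ for which $D=\{i:f_i\ne v_i\}$ has size $k>r$.

\emph{Groups.} The group of such a pair $(f,v)$ consists of the pairs $(f',v')$ that differ exactly on $D$ and coincide with $f$ outside $D$. A group is specified by $D$ and the common bits outside $D$. A member is specified by $u'=f'|_D\in\FF_2^D$, because $v'|_D$ is the complement of $u'$. We write $Y[u']$ for its entry, and $u=f|_D$.

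The row $f'$ of the member $u'$ differs from $v$ exactly at the positions $i\in D$ with $u'_i=u_i$. Its distance from $v$ is thus $k-|u+u'|$. Letting $p=k-r-1\ge0$, we conclude that
\begin{equation}
\label{eq:known}
Y[u']\text{ is in a row given to $v$ whenever }|u+u'|>p.
\end{equation}

\emph{Decoding.} For $T\subseteq D$ write $z^T=\prod_{i\in T}z_i$, and define over $\FF_2$
\begin{equation}
Q(z)=\sum_{T\subseteq D,\ |T|\le p}z^T .
\end{equation}
If $|z|\le p$, exactly $2^{|z|}$ of the terms equal $1$. Hence $Q(0)=1$, and $Q(z)=0$ for $1\le|z|\le p$. By (\ref{eq:known}), the word
\begin{equation}
Z_u=\sum_{u'\in\FF_2^D}Q(u+u')\,Y[u']
\end{equation}
equals $Y[u]=Y_{f,v}$ plus entries of rows given to $v$. It therefore suffices to store enough to compute $Z_u$ for every $u$.

\emph{Stored words.} For $B\subseteq D$ let $M_B=\sum_{u'}(u')^B\,Y[u']$. Expanding each product $(u+u')^T$ gives
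\begin{equation}
\label{eq:expand}
Z_u=\sum_{A\cap B=\emptyset,\ |A|+|B|\le p}u^A M_B ,
\end{equation}
where $A,B\subseteq D$. We store $M_B$ for every $B$ with $|B|\le p/2$. For every $A$ with $|A|<p/2$ we also store
\begin{equation}
M'_A=\sum_{B:\ A\cap B=\emptyset,\ p/2<|B|\le p-|A|}M_B .
\end{equation}
The terms of (\ref{eq:expand}) with $|B|\le p/2$ involve only stored words. The other terms have $|A|<p/2$, and they add up to $\sum_{|A|<p/2}u^AM'_A$. So $Z_u$ can be computed. Every stored word is an XOR of entries.

\emph{Counting.} The number of stored words is at most twice the number of pairs formed by a group and a set $B\subseteq D$ with $|B|\le p/2$. Encode such a pair by two bits per position $i$: write $00$ if $i\in D\setminus B$, write $11$ if $i\in B$, and write $01$ or $10$, according to the common bit, if $i\notin D$. This encoding is injective. The resulting string has length $2a$ and weight
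\begin{equation}
(a-k)+2|B|\le a-k+p=a-r-1 .
\end{equation}
Thus $S\le 2V(2a,a-r-1)$. \hfill $\blacksquare$

\subsection{Proof of Theorem \ref{th:converse}}

We use the acyclic-set argument of index coding \cite{BBJK}. Let $k=\lfloor N/(2s)\rfloor\ge N/(4s)$, and choose a set $I$ of $k$ rows at random. Call a column \emph{free} if none of the rows given to it lies in $I$. Each column is free with probability at least $1-ks/N\ge1/2$, so some $I$ has at least $N/2$ free columns.

Consider the arrays that vanish outside the intersections of $I$ with the free columns. The rows given to a free column are then zero, so the stored words alone determine the array. Hence $S\ge kN/2\ge N^2/(8s)$. Finally, $S\cdot sN\ge m^{3/2}/8$ gives the second claim. \hfill $\blacksquare$

\section{Proof of Theorem \ref{th:butterfly}}
\label{app:butterfly}

\subsection{Two facts on pebbling}

A path \emph{avoids} a set $P$ if none of its nodes, including its ends, lies in $P$.

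\begin{lemma}
\label{lem:path}
Let $s<t$ and $y\in P_t$. Every node of a path that ends in $y$ and avoids $P_s$ is pebbled in some round of $(s,t]$.
\end{lemma}
\begin{IEEEproof}
We go backwards along the path. If a node $z\notin P_s$ is pebbled in $(s,t]$, let $u$ be the first such round. The predecessor of $z$ on the path lies in $P_{u-1}$ and not in $P_s$, so $u-1\in(s,t]$.
\end{IEEEproof}

In both of our constructions, the challenge nodes $c_1<\cdots<c_J$ lie on a line of consecutive nodes that ends in node $n$. Let $y_i$ be the dynamic parent of $c_i$, and let $t_i$ be the first round in which $c_i-1$ is pebbled. Along an edge, the time of first pebbling strictly increases. Hence $t_1<\cdots<t_J$, and for $i<J$ the node $c_i$ is first pebbled in $(t_i,t_{i+1}]$. It follows that
\begin{equation}
\label{eq:needed}
y_i\in P_t\quad\text{for some }t\in[t_i,t_{i+1}).
\end{equation}
We may fix the coins of a randomized strategy, and so we assume that it is deterministic.

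\begin{lemma}
\label{lem:coins}
For each of $J'$ fixed indices $i$, let $U_i$ be a set of $m/2$ terminals determined by $P_0,\ldots,P_{t_i}$. With probability at least $1-e^{-J'/8}$, we have $y_i\in U_i$ for at least $J'/4$ of these indices.
\end{lemma}
\begin{IEEEproof}
The sets $P_0,\ldots,P_{t_i}$ depend only on $y_1,\ldots,y_{i-1}$. The events $y_i\in U_i$ are therefore independent and have probability $1/2$. The claim follows from Hoeffding's inequality.
\end{IEEEproof}

\subsection{The graph}

Let $a$ be a multiple of $8$ and $m=2^{2a}$. The butterfly has nodes $(j,x)$, for $0\le j\le 2a$ and $x\in\{0,1\}^{2a}$. For $j\ge1$, the parents of $(j,x)$ are $(j-1,x)$ and $(j-1,x')$, where $x'$ is $x$ with bit $j$ flipped. The terminals are the nodes of layer $2a$. After the last terminal we append a line of $J=2am$ nodes, all of which are challenge nodes. The indegree is two, and $n=(4a+1)m$.

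\subsection{Pebbling cost}

There is one path from each of the $m$ sources to each terminal, and every node of the butterfly lies on a $1/m$ fraction of these $m^2$ paths. Let $|P|\le m/4$. For a uniform terminal, the expected number of sources whose path meets $P$ is at most $|P|$. By Markov's inequality, at least $m/2$ terminals are reached by paths avoiding $P$ from at least $m/2$ sources each.

For $i<J$, if $|P_{t_i}|\le m/4$, let $U_i$ consist of $m/2$ such terminals for $P=P_{t_i}$. Otherwise let $U_i$ be any fixed set of $m/2$ terminals. We claim that if $y_i\in U_i$, the rounds in $[t_i,t_{i+1}]$ cost more than $m/4$. This is clear if $|P_{t_i}|>m/4$. In the other case $y_i\notin P_{t_i}$, so by (\ref{eq:needed}) and Lemma~\ref{lem:path} at least $m/2$ sources are pebbled in $(t_i,t_{i+1}]$.

A round lies in at most two of the intervals $[t_i,t_{i+1}]$. By Lemma~\ref{lem:coins}, with probability $1-e^{-\Omega(n)}$ the cost is at least $(J-1)m/32=\Omega(n^2/\log n)$. This proves a).

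\subsection{The algorithm}

Write $x=(v,f)$, where $v$ consists of the first $a$ bits, and let $Y_{f,v}$ be the label of $(a,x)$. Layers $0,\ldots,a$ split into disjoint subgraphs, one for each $f$. Row $f$ of $Y$ can thus be computed from $X$ in $a+1$ rounds with $O(2^a)$ words, keeping one layer at a time. Similarly, the label of a terminal $(2a,(v,f))$ can be computed from column $v$ of $Y$ in $a$ rounds with $O(2^a)$ words.

The algorithm first computes the rows one after another, and accumulates the stored words of Corollary~\ref{cor:code}. This is possible because the code is linear. Whenever it needs the label of a terminal $(2a,(v,f))$, it recomputes in parallel the rows given to $v$, decodes column $v$, and computes the label from it. This takes $O(a)$ rounds. It then advances one step on the line.

The state always has $O(m^{15/16})$ words, and the number of rounds is $O(a2^a+aJ)=O(a^2m)$. The cumulative memory is $O(a^2m^{31/16})=O(n^{31/16}\log^{1/16}n)$. This proves b). \hfill $\blacksquare$

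\section{Proof of Theorem \ref{th:main}}
\label{app:main}

\subsection{The graph}

We use two known families of DAGs.

\emph{Blocks} (Schnitger \cite{Sch83}; see also \cite{BC21}). For every $\eta>0$ there are constants $\beta,c\in(0,1)$ such that, for all large $b$, some DAG with $b$ nodes and bounded indegree has the following property. After any set of at most $\beta b$ nodes is deleted, a path with $d=\lceil cb^{1-\eta}\rceil$ nodes remains.

\emph{Switches} (the maximally ST-robust graphs of Blocki and Cinkoske \cite{BC21}). For every $b$, some DAG with $O(b)$ nodes, bounded indegree, $b$ inputs and $b$ outputs has the following property. After any $k\le b$ nodes are deleted, there remain $b-k$ inputs and $b-k$ outputs such that each of these inputs has a path to each of these outputs. In particular, for any $k$, deleting $k$ nodes disconnects at most $2kb$ input--output pairs.

Fix $\eta>0$ with $(1-\eta)/16>\alpha+\gamma$. Let $b$ be a large power of two, $m=b^{16}$ and $\Delta=\lceil m^\alpha\rceil$. For large $b$,
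\begin{equation}
\label{eq:params}
\Delta\le d\le b,\qquad d/\Delta\ge m^{\gamma}.
\end{equation}

An \emph{address} is a vector $x\in\{1,\ldots,b\}^{16}$. Its \emph{column} is $v=(x_1,\ldots,x_8)$ and its \emph{row} is $f=(x_9,\ldots,x_{16})$. A \emph{$j$-line} is a set of $b$ addresses that differ only in position $j$. The base graph has stages $0,\ldots,16$, and each stage has one distinguished node, called a \emph{port}, for every address.
\begin{itemize}
\item Stage $0$ has one block for each $1$-line. The $b$ nodes of the block are the ports of the addresses on that line.
\item Stage $j\ge1$ has one switch for each $j$-line, with inputs and outputs indexed by the addresses on that line. The outputs are the ports of stage $j$. An edge goes from port $x$ of stage $j-1$ to input $x$.
\end{itemize}
The ports of stage $0$ are called \emph{seeds}, and the ports of stage $16$ are the terminals.

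Blocks and switches are both called \emph{modules}, and there are $17m/b$ of them. A module of stage at most $8$ involves a single row, and a module of a later stage involves a single column. We list the modules of the rows first, one row after another and by increasing stage within a row. We then list the modules of the columns in the same manner. Ordering each module topologically gives a topological numbering of the base graph. We add an edge from every node to the next one.

Finally, we continue this path with $J=\lfloor m/\Delta\rfloor$ segments of $\Delta$ nodes each. The last node of each segment is a challenge node. The resulting dynamic graph is sequential, has bounded indegree, and has $n=\Theta(m)$ nodes.

\subsection{Pebbling cost}

\begin{lemma}
\label{lem:hard}
For every set $P$ of at most $\beta m/8$ nodes there are $m/2$ terminals $y\notin P$ with the following property. In any pebbling with $P_s=P$ and $y\in P_t$ for some $t>s$,
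\begin{equation}
\label{eq:hard}
\sum_{s<u\le t}|P_u|>\beta md/2 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
For a terminal $y$, let $A_y$ be the set of seeds that have a path to $y$ avoiding $P$. Choose addresses $x$ and $y$ uniformly and independently, and put
\begin{equation}
z^j=(y_1,\ldots,y_j,x_{j+1},\ldots,x_{16}).
\end{equation}
Then $z^0=x$ and $z^{16}=y$, and $z^{j-1},z^j$ lie on a common $j$-line. The pair $(z^{j-1},z^j)$ is uniform among the $mb$ input--output pairs of the switches of stage $j$. If stage $j$ contains $k_j$ nodes of $P$, this pair is disconnected inside its switch with probability at most $2k_jb/(mb)=2k_j/m$. Moreover, the seed $x$ lies in $P$ with probability $k_0/m$. If none of these events occurs, then $x\in A_y$.

The mean of $m-|A_y|$ over $y$ is therefore at most $2|P|\le\beta m/4$. By Markov's inequality, at least $m/2$ terminals satisfy
\begin{equation}
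\label{eq:ancestors}
m-|A_y|\le\beta m/2 .
\end{equation}
For these terminals $A_y$ is not empty, so $y\notin P$.

Fix such a $y$, and suppose that (\ref{eq:hard}) fails. We argue as in \cite{ABP17}. For some residue $\rho$ modulo $d$, the union $W$ of the sets $P_u$ with $u\in(s,t]$ and $u\equiv\rho$ has at most $\beta m/2$ nodes. By (\ref{eq:ancestors}), at most $\beta m$ seeds lie outside $A_y\setminus W$. One of the $m/b$ blocks contains at most $\beta b$ of them, and so it contains a path $q_1,\ldots,q_d$ inside $A_y\setminus W$.

By Lemma~\ref{lem:path}, $q_d$ is pebbled in some round $u\in(s,t]$. Let $u_0$ be the last round of $(s,u]$ that is congruent to $\rho$, or let $u_0=s$ if there is none. In both cases $u-u_0\le d-1$. No node of the path is pebbled in round $u_0$, because the path avoids both $W$ and $P$. By induction on $j$, the node $q_j$ carries no pebble in the rounds $u_0,\ldots,u_0+j-1$. Hence $u\ge u_0+d$, a contradiction.
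\end{IEEEproof}

For $2\le i\le J$, let $I_i=(t_{i-1},t_i]$. These intervals are disjoint. Each has at least $\Delta$ rounds, since a path with $\Delta$ edges leads from $c_{i-1}-1$ to $c_i-1$.

Let $2\le i<J$. Call $i$ \emph{heavy} if $|P_u|>\beta m/8$ for all $u\in I_i$, and in this case let $U_i$ be any fixed set of $m/2$ terminals. Otherwise, let $s_i$ be the last round of $I_i$ with $|P_{s_i}|\le\beta m/8$, and let $U_i$ be the set that Lemma~\ref{lem:hard} gives for $P_{s_i}$.

If $i$ is not heavy and $y_i\in U_i$, then $y_i\notin P_{s_i}$. By (\ref{eq:needed}), $y_i$ is then pebbled in some round of $(s_i,t_{i+1})$. By Lemma~\ref{lem:hard}, the rounds of $I_i\cup I_{i+1}$ cost more than $\beta md/2$.

Put $J'=J-2=\Omega(m^{15/16})$. By Lemma~\ref{lem:coins}, with probability at least $1-e^{-J'/8}$ there are at least $J'/4$ indices with $y_i\in U_i$. One of two cases then holds.
\begin{itemize}
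\item At least $J'/8$ of these indices are heavy. Then the strategy holds more than $\beta m/8$ pebbles during at least $J'\Delta/8=\Omega(m)$ rounds.
\item At least $J'/8$ of them are not heavy. A round belongs to at most two of the sets $I_i\cup I_{i+1}$, so the cost is at least $J'\beta md/32=\Omega(m^2d/\Delta)$. By (\ref{eq:params}), this is $\Omega(m^{2+\gamma})$.
\end{itemize}
This proves a).

\subsection{The algorithm}

Let $Y_{f,v}$ be the label of the port of stage $8$ with row $f$ and column $v$. This is a $b^8\times b^8$ array, to which we apply Corollary~\ref{cor:code}. Call the label of the last node of a module its \emph{checkpoint}. The algorithm keeps the input $X$, the $17m/b$ checkpoints, and the at most $2m/b$ stored words of the code.

A module can be labeled in $O(b)$ rounds from the checkpoint of the preceding module and, if it is a switch, the labels of the $b$ ports that feed it. The first module uses $X$ instead of a checkpoint. Once the checkpoints are known, the modules of one stage can be processed in parallel. This gives two procedures.
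\begin{itemize}
\item \emph{Recovering column $v$ of $Y$.} Label stages $0,\ldots,8$ of the at most $b^7$ rows given to $v$, all in parallel, and decode. Each row has $O(b^8)$ nodes, so this takes $O(b)$ rounds and $O(b^{15})=O(m/b)$ words.
\item \emph{Recovering a terminal in column $v$.} Recover column $v$ of $Y$, and label stages $9,\ldots,16$ of that column. This also takes $O(b)$ rounds and $O(m/b)$ words.
\end{itemize}
The first procedure needs only the stored words and the checkpoints of the rows. The evaluation has three phases.

\emph{Rows.} Label the rows one after another, one node per round. After each row, add its entries into the stored words, record its checkpoints, and erase its other labels. This takes $O(m)$ rounds.

\emph{Columns.} For each column in turn, recover it by the first procedure and label its modules one node per round. Record their checkpoints and erase the rest. This takes $b^8\cdot O(b+b^8)=O(m)$ rounds.

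\emph{Challenges.} Label the final line, keeping only the latest label. Before each challenge node, read the dynamic parent from that label and recover it by the second procedure. This takes $O(J(b+\Delta))=O(mb/\Delta)$ rounds.

The algorithm outputs $L(n)$ for every $H$ and $X$. Since the indegree is bounded and $w\ge\log n$, each query and each counter occupies $O(1)$ words. The peak memory is thus $O(m/b)=O(n^{15/16})$. By (\ref{eq:params}), there are $O(mb/\Delta)$ rounds in total. The cumulative memory is
\begin{equation}
O\!\left(\frac{m}{b}\cdot\frac{mb}{\Delta}\right)=O\!\left(\frac{m^2}{\Delta}\right)=O(n^{2-\alpha}).
\end{equation}
This proves b). \hfill $\blacksquare$

\end{document}
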